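# A short unconditional proof of the logarithmic Morris constant term identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chappell, Lascoux, Warnaar and Zudilin derived a logarithmic Morris constant term identity from a conjectural complex Morris identity. We give a short, self-contained proof that assumes no conjecture. On the unit torus, skew-symmetry allows each logarithm to be replaced by a step function. The constant term then becomes a classical integral, which we evaluate by one integration by parts. In a separate section we also prove the complex Morris conjecture.

## 1. Introduction

Write $\operatorname{CT}$ for the constant term in $x_1,\dots,x_n$. Put $\Delta=\prod_{i<j}(x_i-x_j)$, and expand $\log(1-z)=-\sum_{l\ge1}z^l/l$. As usual, $0!!=(-1)!!=1$.

**Theorem 1.** *Let $m,k,a,b$ be nonnegative integers, and put $n=2m+1$ and $K=2k+1$. Then*

$$
\begin{aligned}
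\operatorname{CT}\bigg[\Delta\prod_{j=1}^n x_j^{-m}(1-x_j)^a\Big(1-\frac1{x_j}\Big)^b
&\prod_{r=1}^m\log\Big(1-\frac{x_{2r}}{x_{2r-1}}\Big)\prod_{i\ne j}\Big(1-\frac{x_i}{x_j}\Big)^k\bigg]\\
&=\frac1{n!!}\prod_{j=0}^{n-1}\frac{(2a+2b+jK)!!\,((j+1)K)!!}{(2a+jK)!!\,(2b+jK)!!\,K!!}.
\end{aligned}\tag{1}
$$

### Previous results

Adamović and Milas [1] conjectured the case $a=b=0$, the logarithmic Dyson identity, and proved it for $n=3$. In [2] they evaluated a constant term of the same type for all odd $n$, up to a constant factor. The value of that factor depended on their conjecture.

The identity (1) is the main theorem of Chappell, Lascoux, Warnaar and Zudilin [6, Theorem 1.3]. Their proof is conditional on a complex Morris identity [6, Conjecture 4.2], which they proved for $n=3$ by creative telescoping. They differentiate the conjectured identity $m$ times, organise the resulting terms by perfect matchings, and evaluate the Pfaffian of a bordered circulant sign matrix. Using a recurrence from [2], they also weaken the hypothesis to the case $a=b=0$ of the conjecture [6, Theorem 5.3]. I know of no earlier unconditional proof of (1) for general $n$.

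### What is new

Section 2 proves (1) outright, and hence both conditional theorems of [6]. It needs no complex exponent, no differentiation in the exponent, no circulant Pfaffian and no computer algebra. It uses no result of [1], [2] or [6]. The new step is Lemma 3, which removes the logarithms.

The integral that remains is due to Morris [9]; see also [7]. We prove the case we need, so Selberg's integral is not assumed either. Apart from calculus, we use only the Fourier series of $\log(1-z)$ and the facts

$$\Gamma(x+1)=x\Gamma(x),\qquad \Gamma(\tfrac12)=\sqrt\pi,\qquad \Gamma(x+c)/\Gamma(x)\sim x^c\quad(x\to+\infty).$$

Section 3 is not needed for Theorem 1. It proves [6, Conjecture 4.2] in its full range, with an explicit formula for the polynomial whose existence was conjectured.

### Notation

We put $x_j=e^{2\pi\mathrm it_j}$ with $0<t_j<1$. An integral without a stated domain is over $t\in(0,1)^n$. Logarithms and powers take their principal values. The bracket $[t_i<t_j]$ equals $1$ if $t_i<t_j$ and $0$ otherwise.

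Up to a null set, the cube is the disjoint union of the chambers

$$C_w=\{t:\ t_i<t_j\text{ whenever }w(i)<w(j)\},\qquad w\in S_n.$$

We write $C=C_{\mathrm{id}}=\{t_1<\dots<t_n\}$.

## 2. Proof of Theorem 1

### 2.1. Removing the logarithms

We start with a sign count, familiar from de Bruijn's work on ordered integrals [4]. For any $n\ge0$, let $E_n$ be the set of $w\in S_n$ such that $w(2r-1)<w(2r)$ for all $r\le n/2$.

**Lemma 2.** $\sum_{w\in E_n}\operatorname{sgn}w=\lfloor n/2\rfloor!$.

*Proof.* This is clear for $n\le1$. For $n\ge2$, the entries $w(1)=p$ and $w(2)=q$, with $p<q$, take part in $(p-1)+(q-2)$ inversions. The other entries, relabelled in order, form an arbitrary element of $E_{n-2}$. The sum $\sum_{p=1}^{q-1}(-1)^{p+q-3}$ is $1$ for even $q$ and $0$ for odd $q$. So the sum for $n$ is $\lfloor n/2\rfloor$ times the sum for $n-2$. ∎

**Lemma 3.** *If $n=2m+1$ and $F$ is a skew-symmetric Laurent polynomial in $x_1,\dots,x_n$, then*

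$$\operatorname{CT}\bigg[F\prod_{r=1}^m\log\Big(1-\frac{x_{2r}}{x_{2r-1}}\Big)\bigg]=(-\pi\mathrm i)^m\,m!\int_CF.$$

*Proof.* The series for $\log(1-z)$ converges in $L^2$ on the unit circle, and the $m$ logarithms involve disjoint pairs of variables. So the constant term equals the integral over the cube.

For $0<\varphi<1$ we have $1-e^{2\pi\mathrm i\varphi}=2\sin(\pi\varphi)\,e^{\pi\mathrm i(\varphi-1/2)}$. Taking $\varphi=t_j-t_i$ or $\varphi=t_j-t_i+1$ gives, for $t_i\neq t_j$,

$$\log\Big(1-\frac{x_j}{x_i}\Big)=\log|x_i-x_j|+\pi\mathrm i\,t_j+\pi\mathrm i\big(\tfrac12-t_i\big)-\pi\mathrm i\,[t_i<t_j].\tag{2}$$

Apply this to the factor with $(i,j)=(2r-1,2r)$. None of the other $m-1$ factors involves $t_i$, $t_j$ or the unpaired variable $t_n$. Hence the rest of the integrand is skew-symmetric in these three variables. The first three terms on the right of (2) are invariant under the swaps

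$$t_i\leftrightarrow t_j,\qquad t_i\leftrightarrow t_n,\qquad t_j\leftrightarrow t_n,$$

respectively, so each contributes zero.

We may therefore replace the logarithms, one after another, by $-\pi\mathrm i\,[t_{2r-1}<t_{2r}]$. The integral becomes

$$(-\pi\mathrm i)^m\sum_{w\in E_n}\int_{C_w}F=(-\pi\mathrm i)^m\sum_{w\in E_n}\operatorname{sgn}w\int_CF,$$

and Lemma 2 finishes the proof. ∎

### 2.2. The integral

Fix a real $\gamma\ge\frac12$. For any $n\ge1$, odd or even, and real $a,b\ge0$, put

$$W=|\Delta|^{2\gamma}\prod_{j=1}^n(1-x_j)^a(1-x_j^{-1})^b,\qquad M_n(a,b)=\int W,$$

$$R_n(a,b)=\prod_{j=0}^{n-1}\frac{\Gamma(1+a+b+j\gamma)\,\Gamma(1+(j+1)\gamma)}{\Gamma(1+a+j\gamma)\,\Gamma(1+b+j\gamma)\,\Gamma(1+\gamma)}.$$

**Lemma 4** (Morris). *For nonnegative integers $a,b$ we have $M_n(a,b)=R_n(a,b)$.*

The first step of the proof is Aomoto's integration by parts [3], carried out on the circle. The second is a periodicity argument of Bohr–Mollerup type.

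*Proof.* Let $Q_n=M_n/R_n$, a function of real $a,b\ge0$.

**Step 1: $Q_n$ has period $1$ in each variable.** Put $y_j=1-x_j$ and $I_r=\int y_1\cdots y_rW$. Thus $I_0=M_n(a,b)$ and $I_n=M_n(a+1,b)$.

Let $1\le r\le n$. As a function of $t_1$, the product $y_1\cdots y_rW$ is continuous, has bounded derivative off a finite set, and vanishes at $0$ and $1$. Integrating its derivative and dividing by $2\pi\mathrm i$ gives

$$0=\int y_2\cdots y_r\,W\bigg(-(a+1)x_1-b+\gamma\sum_{j=2}^ny_1\frac{x_1+x_j}{x_1-x_j}\bigg).$$

For $j\le r$, the integrand coming from the $j$th summand changes sign under $t_1\leftrightarrow t_j$, so it contributes zero. For $j>r$, averaging over this swap replaces the summand by $-(x_1+x_j)/2$, which by symmetry we may replace by $-x_1$. Since $-x_1=y_1-1$, we obtain

$$\big(a+1+(n-r)\gamma\big)(I_r-I_{r-1})=b\,I_{r-1}.$$

Applying this for $r=1,\dots,n$ gives

$$M_n(a+1,b)=M_n(a,b)\prod_{j=0}^{n-1}\frac{1+a+b+j\gamma}{1+a+j\gamma}.$$

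The function $R_n$ satisfies the same recurrence. Both functions are symmetric in $a$ and $b$ (for $M_n$, substitute $t_j\mapsto1-t_j$). This proves Step 1.

**Step 2: $q(a):=Q_n(a,a)$ is constant.** Since $(1-x_j)^a(1-x_j^{-1})^a=|1-x_j|^{2a}$ and $|1-x_j|\le2$, for $c\ge0$ we have

$$0<M_n(a+c,a+c)\le4^{nc}M_n(a,a).$$

On the other hand, $\Gamma(x+c)/\Gamma(x)\sim x^c$ gives

$$R_n(a+c,a+c)/R_n(a,a)\longrightarrow4^{nc}\qquad(a\to\infty).$$

Hence $\limsup_{a\to\infty}q(a+c)/q(a)\le1$. This ratio is periodic in $a$ by Step 1, so it is at most $1$ for every $a\geq 0$. Thus $q$ is nonincreasing and periodic, and therefore constant.

**Step 3: induction on $n$.** By rotation invariance, we may set $x_{n+1}=1$ in $M_{n+1}(0,0)$. This gives $M_{n+1}(0,0)=M_n(\gamma,\gamma)$. Telescoping gives

$$R_{n+1}(0,0)=\frac{\Gamma(1+(n+1)\gamma)}{\Gamma(1+\gamma)^{n+1}}=R_n(\gamma,\gamma).$$

By Step 2, $Q_{n+1}(0,0)=Q_n(\gamma,\gamma)=Q_n(0,0)$. Since $Q_1(0,0)=1$, we have $Q_n(0,0)=1$ for all $n$. The lemma now follows from Step 1. ∎

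### 2.3. Conclusion

Let $n=2m+1$ and $\gamma=K/2$. Let $F$ be the expression inside the brackets in (1) with the logarithms omitted. It is a skew-symmetric Laurent polynomial.

On the torus, $\prod_{i\ne j}(1-x_i/x_j)^k=|\Delta|^{2k}$. On $C$ we have

$$x_i-x_j=-\mathrm i\,e^{\pi\mathrm i(t_i+t_j)}|x_i-x_j|\qquad(i<j).$$

Multiplying over the $mn$ pairs gives $\Delta\prod_jx_j^{-m}=(-\mathrm i)^{mn}|\Delta|$. Hence $F=(-\mathrm i)^{mn}W$ on $C$.

The function $W$ is symmetric, $m+mn=2m(m+1)$ is divisible by $4$, and $n!=2^mm!\,n!!$. By Lemmas 3 and 4, the left side of (1) therefore equals

$$(-\pi\mathrm i)^m\,m!\,(-\mathrm i)^{mn}\,\frac{M_n(a,b)}{n!}=\frac{(\pi/2)^m}{n!!}\,R_n(a,b).\tag{3}$$

It remains to convert to double factorials. For an integer $N\ge0$, the value $\Gamma(1+N/2)$ is $2^{-N/2}N!!$, multiplied by $\sqrt{\pi/2}$ when $N$ is odd. The powers $2^{-N/2}$ cancel within each factor of $R_n(a,b)$. So its $j$th factor equals the $j$th factor on the right of (1), multiplied by $2/\pi$ when $j$ is odd. There are $m$ odd values of $j$, and they cancel the factor $(\pi/2)^m$ in (3). This proves Theorem 1. ∎

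## 3. Supplement: the complex Morris conjecture

Formula (2) also proves the hypothesis assumed in [6]. Let $n=2m+1$. Write $i\to j$ if $j-i$ is congruent modulo $n$ to one of $1,\dots,m$. Define

$$S(w)=\sum_{i<j}(-1)^{i+j}\operatorname{sgn}\big(w(j)-w(i)\big),\qquad B_n(y)=\frac1{n!}\sum_{w\in S_n}T_{|S(w)|}(y),$$

where $T_d(\cos\theta)=\cos d\theta$ is the Chebyshev polynomial. Let $(z)_l=z(z+1)\cdots(z+l-1)$.

**Theorem 5.** *We have $B_n(y)=y^mP_n(y^2)$ for a polynomial $P_n$ with $P_n(1)=1$ and $P_n(0)=1/(n-2)!!$. For nonnegative integers $a,b$ and $\operatorname{Re}u>-2/n$,*

$$
\begin{aligned}
\operatorname{CT}\bigg[\prod_{j=1}^n(1-x_j)^a&\Big(1-\frac1{x_j}\Big)^b\prod_{i\to j}\Big(1-\frac{x_i}{x_j}\Big)^u\bigg]\\
&=B_n\Big(\cos\frac{\pi u}2\Big)\frac{\Gamma(1+nu/2)}{\Gamma(1+u/2)^n}\prod_{j=0}^{n-1}\frac{(1+ju/2)_{a+b}}{(1+ju/2)_a\,(1+ju/2)_b}.
\end{aligned}\tag{4}
$$

*Here each power is expanded by the binomial series, and the resulting series for the constant term converges absolutely.*

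The product over $i\to j$ is the product $\prod_{i<j}(1-(x_i/x_j)^{\tau_{ij}})^u$ of [6], so this is their Conjecture 4.2.

Two ideas in the proof have precedents. Splitting a torus integral into chambers on which the phase is constant is standard for screening operators; see, for example, [8]. The order of vanishing of $B_n$ at $0$ also follows from a theorem of Celano, Sieger and Spiro [5]: the descent polynomial of an $n$-vertex tournament has a zero of order exactly $\lfloor n/2\rfloor$ at $-1$. We need the leading coefficient as well, so we argue directly.

*Proof.* **Step 1: (4) for real $u\ge1$.** The binomial series converge absolutely and uniformly on the torus, so the constant term is an integral.

Rename $x_j$ as $x_{2j}$, with indices modulo $n$. The arrows now correspond to the differences $2,4,\dots,2m$ modulo $n$. So the product over arrows becomes

$$\prod_{i<j}\big(1-(x_i/x_j)^{(-1)^{i+j}}\big)^u.$$

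Each variable occurs in $m$ numerators and $m$ denominators. When we apply (2) to each factor, the terms linear in $t$ therefore cancel, and on $C_w$ the product equals $|\Delta|^ue^{\pi\mathrm iuS(w)/2}$.

Hence the constant term is $A(u)M_n(a,b)$, where $\gamma=u/2$ and

$$A(u)=\frac1{n!}\sum_{w\in S_n}e^{\pi\mathrm iuS(w)/2}.$$

Replacing $w$ by $n+1-w$ negates $S(w)$, so $A(u)=B_n(\cos(\pi u/2))$. Lemma 4 now gives (4).

**Step 2: convergence and continuation.** Given a compact subset of the half-plane $\operatorname{Re}u>-2/n$, choose $0<s<2/n$ with $\operatorname{Re}u\ge-s$ on it. Since $l^{1-z}(z)_l/l!\to1/\Gamma(z)$ locally uniformly, we have $\big|\binom ul\big|=O\big((s)_l/l!\big)$ uniformly on this set.

It thus suffices to prove convergence of the series for each coefficient of $\prod_{i\to j}(1-x_i/x_j)^{-s}$. These series have nonnegative terms. For $0<\rho<1$ and $|z|=1$ we have $|1-\rho z|\ge|1-z|/2$. So every coefficient of $\prod_{i\to j}(1-\rho x_i/x_j)^{-s}$ is at most $2^{smn}\int|\Delta|^{-s}$. By the arithmetic–geometric mean inequality,

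$$|\Delta|^{-s}\le\frac1n\sum_{i=1}^n\prod_{j:\,j\ne i}|x_i-x_j|^{-ns/2},$$

which is integrable because $ns/2<1$. Letting $\rho\uparrow1$ proves convergence.

Both sides of (4) are therefore holomorphic on the half-plane, and (4) holds throughout it by Step 1.

**Step 3: the polynomial.** Since $S(w)\equiv mn\equiv m\pmod2$, the polynomial $B_n$ has the parity of $m$. Also $B_n(1)=1$. As $\cos(\pi(1+h)/2)=-\pi h/2+O(h^3)$, it remains to show that

$$A(1+h)=\frac{(-\pi h/2)^m}{(n-2)!!}+O(h^{m+1}).\tag{5}$$

We have $e^{\pm\pi\mathrm i/2}=\pm\mathrm i$, and $\prod_{i<j}(-1)^{i+j}=1$ because $n-1$ is even. Hence $e^{\pi\mathrm iS(w)/2}=\mathrm i^{mn}\operatorname{sgn}w$, and

$$A(1+h)=\frac{\mathrm i^{mn}}{n!}\sum_{p\ge0}\frac{(\pi\mathrm ih/2)^p}{p!}\,\sigma_p,\qquad\sigma_p=\sum_{w\in S_n}\operatorname{sgn}(w)\,S(w)^p.\tag{6}$$

Expand $S(w)^p$ as a sum over sequences of $p$ pairs $i<j$. As in [6, §5.2], a sequence that omits two indices contributes zero to $\sigma_p$, because we can swap those indices. Thus $\sigma_p=0$ for $p<m$.

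For $p=m$, only sequences of disjoint pairs remain. These are the sequences $(v(2r-1),v(2r))_{r=1}^m$ with $v\in E_n$. Substitute $w'=w\circ v$ and sort each of the $m$ pairs of entries of $w'$. Lemma 2 then shows that the sequence indexed by $v$ contributes

$$(-1)^{v(1)+\dots+v(n-1)}\operatorname{sgn}(v)\,2^mm!.$$

Fix $v(n)=\ell$. The first sign is then $(-1)^{n(n+1)/2-\ell}$. By Lemma 2 for $n-1$, the sum of $\operatorname{sgn}v$ over these $v$ is $(-1)^{n-\ell}m!$. The product of the two signs is $(-1)^m$ for each of the $n$ values of $\ell$. Therefore

$$\sigma_m=(-1)^m\,n\,2^m(m!)^2.$$

Substituting in (6), and using $\mathrm i^{mn+m}=1$ and $n\,2^mm!/n!=1/(n-2)!!$, gives (5). ∎
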